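\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}

\title{Stable Relative Equilibria on the Sphere for Arbitrary Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the gravitational \(n\)-body problem on the 3-sphere has spectrally stable relative equilibria for every \(n\) and every choice of positive masses. In the plane, stability is expected to require a dominant mass. Our solutions come from relative equilibria on the 2-sphere, which we spin rapidly in a second plane. They are saddles of the reduced energy and are held together by degenerate gyroscopic forces. When the underlying configuration is isolated they are also nonlinearly stable to all orders, for all but countably many large spins. We then prove that three bodies of any positive masses on the 2-sphere have finitely many relative equilibria for each angular velocity and each angular momentum. The same holds at each non-zero angular velocity for any number of bodies on a meridian. On the 5-sphere finiteness fails for eight equal masses.
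\end{abstract}

\tableofcontents

\section*{Background and Outline}

A \emph{\textbf{relative equilibrium (RE)}} of the \(n\)-body problem is a solution along which the bodies turn uniformly as a rigid whole. Given the masses, there are two basic questions to ask about these solutions. Are any of them stable? Are there only finitely many?

In the plane the expected answer to the first question is `rarely'. By the criterion of Gascheau and Routh, Lagrange's triangle is linearly stable only when one body carries more than 96\% of the mass. Moeckel has conjectured that a dominant mass is needed for every \(n\) \cite[Problem~15]{acs}, and Hu \& Wu have recently confirmed this for \(n=4\) \cite{huwu}. The second question is Smale's sixth problem \cite{smale}. It is settled for all positive masses when \(n=4\) \cite{hm} and, following \cite{ak}, when \(n=5\) \cite{chentong,liuliu,tomar5}.

This paper asks both questions on the sphere, where the potential energy is
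\[
V=-U,\qquad U=\sum_{i<j}m_im_j\cot\theta_{ij},
\]
and \(\theta_{ij}\) is the angle between two bodies. Our starting point is the work of Arathoon \cite{arathoon}, who describes the RE on \(\Sph^2\) by means of the eigenvalues of the inertia tensor. He classifies them for three equal masses and applies the energy-momentum method to the symmetric families. We wish to know what can be said when the masses are arbitrary.

Write \(\Sph^3\) as the set of unit vectors \((z,w)\) in \(\CC^2\), and let \(\Sph^2\) be the great sphere on which \(w\) is real. The inertia about the pole \(e=(0,1)\) is \(I=\sum m_j|z_j|^2\). A configuration on \(\Sph^2\) is a RE with angular velocity \(\sqrt{\kappa}\,e\) exactly when it is a critical point of \(U+\kappa I/2\). Diacu, Stoica \& Zhu \cite{dsz} observed that such a configuration gives a whole family of RE on \(\Sph^3\), namely
\begin{equation}\label{family}\tag{\(\ast\)}
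q_j(t)=\left(e^{\ii\alpha t}z_j,\;e^{\ii\beta t}w_j\right),\qquad \alpha=\sqrt{\kappa+\beta^2}.
\end{equation}
We call \(\beta\ge0\) the \emph{\textbf{spin}}. The shape does not depend on the spin, but its stability does.

\begin{defn}
A \emph{\textbf{polar minimiser}} is a local minimum of \(U+\kappa I/2\) on \((\Sph^2)^n\), for some \(\kappa>0\), at which every body satisfies \(w_j>0\) and \(|z_j|^2<1/3\). It is \emph{\textbf{isolated}} if the minimum is strict modulo rotations about \(e\).
\end{defn}

A RE is \emph{\textbf{spectrally stable}} if the linearised equations in the rotating frame have only purely imaginary eigenvalues. For nonlinear stability we reduce by the torus \(\Tor\) of rotations in \(z\) and \(w\), at the momentum of the RE. We call the RE \emph{\textbf{stable to all orders}} if there is a \(\gamma>0\) with the following property. For every \(K\) there is a \(C\) such that each reduced solution which starts at a sufficiently small distance \(\delta\) from the RE stays within \(C\delta^\gamma\) of it for \(|t|\le\delta^{-K}\).

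\begin{thm}\label{main_thm}
Let \(n\ge2\) and let \(m_1,\dots,m_n\) be any positive masses.
\begin{enumerate}
\item A polar minimiser exists for every sufficiently large \(\kappa\).
\item For every polar minimiser, the relative equilibrium \eqref{family} of the \(n\)-body problem on \(\Sph^3\) is spectrally stable for all sufficiently large spins.
\item If the minimiser is isolated, then this relative equilibrium is stable to all orders for all sufficiently large spins outside a countable set.
\end{enumerate}
\end{thm}

The first two parts need no genericity or non-degeneracy assumption. Thus, in three-dimensional space of positive curvature, spectral stability places no restriction on the masses or on the number of bodies. The hypothesis in the third part can only fail at a continuum of RE, which brings us to the second question. Its curved version was posed in \cite{dsz,zhu} for level sets of the inertia. We fix the angular velocity or the angular momentum instead.

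\begin{thm}\label{finite_thm}
Consider bodies of arbitrary positive masses on \(\Sph^2\), and count relative equilibria up to rotation.
\begin{enumerate}
\item Three bodies have finitely many relative equilibria for each value of the angular velocity, and for each value of the angular momentum.
\item For every \(n\) and every non-zero angular velocity, there are finitely many relative equilibria in which the bodies lie on a great circle through the axis.
\end{enumerate}
\end{thm}

Let us place these results among earlier ones. Beyond the 2-body problem \cite{arathoon2,bgmm}, the stable RE on spheres that we know of all require special masses. They include the Lagrangian solutions with equal masses \cite{ms,arathoon}, certain symmetric tetrahedra \cite{dmps}, three bodies on the equator whose masses satisfy an inequality \cite{dscz}, and regular odd polygons of equal masses \cite{yuzhu}. The existence of RE by minimisation, as in the first part of Theorem~\ref{main_thm}, goes back to \cite{dsz}. Fujiwara \& P\'erez-Chavela \cite{fuji} found the shape equations for three arbitrary masses, and Zhu \cite{zhu} counted the RE on a meridian within a hemisphere when the inertia is small.

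That gyroscopic forces can stabilise a maximum of the potential was known to Thomson and Tait, and counting frequencies with a Hermitian quadratic pencil is a standard device (see for instance \cite{bl}). In our problem the potential has a saddle and the gyroscopic forces have an \(n\)-dimensional kernel. The point is that this kernel matches the directions in which the potential increases. The same balance confines a charge in a Penning trap, and the role played by minimisers recalls Roberts' theorem on point vortices \cite{roberts}. For finiteness we follow Hampton \& Moeckel \cite{hm} and Albouy \& Kaloshin \cite{ak} in continuing a supposed curve of solutions into the complex domain.

We do not prove Lyapunov stability, and Theorem~\ref{main_thm} says nothing about stability on \(\Sph^2\) itself. Nor do we settle finiteness away from a meridian for \(n\ge4\).

Section~1 gives a general criterion for stabilisation by degenerate gyroscopic forces and deduces the first two parts of Theorem~\ref{main_thm}. Section~2 proves Theorem~\ref{finite_thm} and ends with a continuum of equilibria on \(\Sph^5\). Section~3 treats nonlinear stability, and shows that for \(n\le4\) it holds for all masses. Throughout we write \(c_{ij}=\cos\theta_{ij}\), \(s_{ij}=\sin\theta_{ij}\) and \(M=\sum m_j\).

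\section{Main Result}

\subsection{The Rotating Frame}

Consider a mechanical system with Lagrangian \(|\dot q|^2/2-V(q)\) on a Riemannian manifold, and let \(\xi\) be a Killing field which preserves \(V\). In the frame moving with the flow of \(\xi\) the Lagrangian is \(|\dot q+\xi|^2/2-V\), and the equation of motion is
\[
\nabla_t\dot q+2\nabla_{\dot q}\,\xi+\nabla V_\xi=0,\qquad V_\xi=V-\tfrac12|\xi|^2 .
\]
The RE with velocity \(\xi\) are the critical points of the augmented potential \(V_\xi\). Linearising at one of them gives
\begin{equation}\label{linear}
\ddot x+B\dot x+Hx=0,
\end{equation}
where \(B=2\nabla\xi\) is skew-symmetric and \(H=\Hess(V_\xi)\) is symmetric. This equation conserves the energy
\[
\mathcal{E}=\tfrac12|\dot x|^2+\tfrac12\langle Hx,x\rangle .
\]
The kernel of the quadratic form \(\mathcal{E}\) is the set of equilibria of Eq.~\eqref{linear}.

\subsection{Degenerate Gyroscopic Forces}

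\begin{thm}\label{gyro_thm}
Consider Eq.~\eqref{linear} on a Euclidean space of dimension \(N\), and let \(p=\dim\ker B\). Suppose for some \(0<a\le h\) that
\begin{enumerate}
\item \(\|H\|\le h\), and \(H\) has at most \(p\) positive eigenvalues;
\item \(\langle Hx,x\rangle\ge a|x|^2\) for all \(x\) in \(\ker B\);
\item the non-zero singular values of \(B\) are at least \(b\), where \(b>5h^2a^{-3/2}\).
\end{enumerate}
Then the system is spectrally stable. Its phase space is the direct sum of two invariant subspaces. The \textup{\textbf{fast subspace}} has dimension \(N+p\), frequencies at least \(\sigma_1=\sqrt{a/2}\), and positive definite energy. The \textup{\textbf{slow subspace}} has dimension \(N-p\), frequencies at most \(\sigma_0=7h^2/(2ab)\), and negative semi-definite energy.
\end{thm}

\begin{proof}
The third hypothesis gives \(\sigma_0<\sigma_1\). The function \(e^{\ii\sigma t}v\) is a solution exactly when \(v\) is in the kernel of
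\[
P(\sigma)=H+\ii\sigma B-\sigma^2 .
\]
Since \(P(-\sigma)=P(\sigma)^T\), the determinant of \(P\) is an even polynomial of degree \(2N\). For real \(\sigma\) the matrix is Hermitian, and its eigenvalues \(\mu_1(\sigma)\ge\dots\ge\mu_N(\sigma)\) are continuous. Write \(N=p+2r\). Let \(E_0\) be the complexified kernel of \(B\), and let \(E_+\) be the \(r\)-dimensional sum of the positive eigenspaces of \(\ii B\).

Take \(\sigma_0<\sigma\le\sigma_1\). For \(u\in E_0\) and \(v\in E_+\) we have
\[
\langle P(\sigma)(u+v),u+v\rangle\ge\frac a2|u|^2-2h|u||v|+\left(\sigma b-h-\frac a2\right)|v|^2 .
\]
As \(h+a/2\le 3h^2/(2a)\), the last coefficient exceeds \(2h^2/a\), and so the right hand side is positive definite. Hence
\begin{equation}\label{gap}
\mu_k(\sigma)>0\quad\text{for}\quad k\le p+r\quad\text{and}\quad\sigma_0<\sigma\le\sigma_1 .
\end{equation}

Assume first that \(H\) is invertible. Every \(\mu_k\) is negative for large \(\sigma\), so each of \(\mu_1,\dots,\mu_{p+r}\) has a zero in \((\sigma_1,\infty)\). The first hypothesis gives \(\mu_k(0)<0\) for \(k>p\), so each of \(\mu_{p+1},\dots,\mu_{p+r}\) also has a zero in \((0,\sigma_0]\). The nullities of \(P(\sigma)\) over all \(\sigma>0\) therefore add up to at least \(p+2r=N\). The nullity is at most the order of vanishing of \(\det P\), which has at most \(N\) positive roots. It follows that we have found every positive zero of every \(\mu_k\), that all roots of \(\det P\) are real, and that the solutions \(e^{\ii\sigma t}v\) and their conjugates span the phase space.

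For \(v\in\ker P(\sigma)\) the Hermitian extension of the energy satisfies
\[
2\mathcal{E}=\sigma^2|v|^2+\langle Hv,v\rangle=-\sigma\langle P'(\sigma)v,v\rangle .
\]
The eigenvalues of the form \(P'(\sigma)\) on \(\ker P(\sigma)\) are the one-sided derivatives of those \(\mu_k\) which vanish at \(\sigma\). At a root beyond \(\sigma_1\) these functions are positive immediately to the left, so \(\mathcal{E}\ge0\). At a root in \((0,\sigma_0]\) they are positive immediately to the right, so \(\mathcal{E}\le0\). Modes of different frequencies are orthogonal for the conserved form \(\mathcal{E}\). This gives the splitting, with \(\mathcal{E}\) semi-definite on each part.

If \(H\) is singular, apply the above to \(H-\epsilon\) with constants \(a-\epsilon\) and \(h+\epsilon\), and let \(\epsilon\) decrease to zero. The eigenvalues remain imaginary in the limit. Because \(\sigma_0<\sigma_1\), the two spectral subspaces converge, and the energy keeps its sign on each. Finally, the two subspaces are \(\mathcal{E}\)-orthogonal and the fast one contains no non-zero equilibrium, so \(\mathcal{E}\) is definite on it.
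\end{proof}

\subsection{The Case of the 3-Sphere}

Give \((\Sph^3)^n\) the metric \(\sum m_j|dq_j|^2\), and let \(\xi(z,w)=(\ii\alpha z,\ii\beta w)\) with \(\alpha^2=\kappa+\beta^2\). On the unit sphere \(|\xi q|^2=\beta^2+\kappa|z|^2\), and so
\begin{equation}\label{augmented}
V_\xi=-\left(U+\frac\kappa2I\right)-\frac{M\beta^2}{2}.
\end{equation}
This function is invariant under the reflection \(w\mapsto\bar w\). Its critical points on \((\Sph^2)^n\) are therefore critical on \((\Sph^3)^n\), which explains Eq.~\eqref{family}. Eq.~\eqref{augmented} also shows that \(H\) does not depend on the spin. We are thus free to strengthen the gyroscopic forces without changing the potential forces.

To describe \(B\) we use the rotation \(\eta(z,w)=(\ii\beta z,\ii\alpha w)\), in which the two frequencies are exchanged.

\begin{lem}\label{B_lemma}
At a configuration on \(\Sph^2\), the kernel of \(B\) consists of the vectors \((t_1\eta q_1,\dots,t_n\eta q_n)\) with \(t\in\R^n\). The non-zero singular values of \(B\) are at least \(2\beta\).
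\end{lem}

\begin{proof}
We take \(\beta>0\), which is the only case we need. The operator \(B\) has one \(3\times3\) skew block for each body, sending \(v\) to the tangential part of \(2\xi v\). Such a block has singular values \(0,b_j,b_j\). The vector \(\xi\eta q_j=-\alpha\beta q_j\) is normal to the sphere, so \(\eta q_j\) is in the kernel. Now write \(z_j=|z_j|u\) with \(|u|=1\), and take the unit tangent vector \(v=(w_ju,-|z_j|)\). Then \(\xi v\) is tangent to the sphere and \(|\xi v|\ge\beta\), so \(b_j\ge2\beta\).
\end{proof}

\begin{lem}\label{H_lemma}
At a polar minimiser there is an \(a>0\), independent of the spin, such that every \(x=(t_1\eta q_1,\dots,t_n\eta q_n)\) satisfies
\[
\langle Hx,x\rangle\ge\frac{a\alpha^2}{M}\sum_{i<j}m_im_j(t_i-t_j)^2 .
\]
\end{lem}

\begin{proof}
At a critical point we may compute the Hessian along any curve, and we choose \(q_j(\tau)=\exp(\tau t_j\eta)q_j\). The inertia is constant along it. With \(t=t_i-t_j\) we have
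\[
c_{ij}(\tau)=\re\left(z_i\bar z_je^{\ii\beta t\tau}\right)+w_iw_j\cos(\alpha t\tau).
\]
At \(\tau=0\) this gives \(c_{ij}'=-\beta td_{ij}\) and \(c_{ij}''=-t^2(\beta^2c_{ij}+\kappa w_iw_j)\), where \(d_{ij}=\im(z_i\bar z_j)\). As a function of \(c=\cos\theta\), the cotangent has first derivative \(s^{-3}\) and second derivative \(3cs^{-5}\). Therefore
\begin{equation}\label{key}
\langle Hx,x\rangle=\sum_{i<j}\frac{m_im_j}{s_{ij}^3}\left[\kappa w_iw_j+\beta^2c_{ij}\left(1-\frac{3d_{ij}^2}{s_{ij}^2}\right)\right](t_i-t_j)^2 .
\end{equation}
Up to sign, \(d_{ij}\) is the triple product \(\langle e,q_i\times q_j\rangle\). Thus \(|d_{ij}|/s_{ij}\) is the sine of the distance from \(e\) to the great circle through \(q_i\) and \(q_j\), and is at most \(|z_i|<1/\sqrt3\). Moreover \(w_iw_j>2/3\), and \(c_{ij}\ge w_iw_j-|z_i||z_j|>1/3\). The coefficients of \(\kappa\) and \(\beta^2\) in each bracket are therefore positive, and \(\kappa+\beta^2=\alpha^2\).
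\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}, parts 1 and 2]
Confine the bodies to the closed cap \(w>0\), \(|z|\le1/2\). Here \(U\) is positive and tends to infinity at collisions, so \(U+\kappa I/2\) attains a minimum. Shrinking a fixed configuration towards \(e\) by the factor \(\kappa^{-1/3}\) shows that the minimum is \(O(\kappa^{1/3})\). If body \(j\) is on the boundary of the cap then the value is at least \(\kappa m_j/8\). For large \(\kappa\) the minimum is therefore interior, and is a polar minimiser.

Now fix any polar minimiser. By Eq.~\eqref{augmented} the form \(H\) is negative semi-definite on the \(2n\)-dimensional tangent space to \((\Sph^2)^n\). The generator of the rotation in \(w\) is not tangent to \((\Sph^2)^n\), and it lies in \(\ker H\) by symmetry. So \(H\le0\) on a subspace of dimension \(2n+1\), and \(H\) has at most \(n-1\) positive eigenvalues.

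The vector \(x_0=(\eta q_1,\dots,\eta q_n)\) lies in the kernels of both \(B\) and \(H\). Its span splits off from Eq.~\eqref{linear} and contributes two zero eigenvalues. On \(x_0^\perp\) we have \(N=3n-1\), and \(p=n-1\) by Lemma~\ref{B_lemma}. If \(x=(t_j\eta q_j)\) is orthogonal to \(x_0\) then
\[
|x|^2=\min_{\tau}\sum_jm_j|\eta q_j|^2(t_j-\tau)^2\le\frac{\alpha^2}{M}\sum_{i<j}m_im_j(t_i-t_j)^2,
\]
so Lemma~\ref{H_lemma} gives \(\langle Hx,x\rangle\ge a|x|^2\). Neither \(a\) nor \(h=\|H\|\) depends on the spin. Theorem~\ref{gyro_thm} applies with \(b=2\beta\) as soon as \(2\beta>5h^2a^{-3/2}\).
\end{proof}

\begin{ex}[Routh's criterion with spin]
The threshold can be found exactly for the limiting equations of a small Lagrangian triangle, obtained by letting \(\kappa\to\infty\) with \(\beta^2/\kappa\) fixed. Put \(\varrho=(m_1m_2+m_1m_3+m_2m_3)/M^2\). As in the planar problem, the deformations of shape span an invariant plane, on which the eigenvalues \(k_\pm\) of \(-H\) have sum \(3\kappa\) and product \(27\varrho\kappa^2/4\). Their frequencies solve \((\sigma^2+k_+)(\sigma^2+k_-)=4\alpha^2\sigma^2\), and are real and distinct when
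\[
27\varrho<\left(1+4\beta^2/\kappa\right)^2 .
\]
For \(\beta=0\) this is the classical criterion. Since \(\varrho\le1/3\), it holds for all masses once \(\beta^2>\kappa/2\).
\end{ex}

\section{The Spherical 3-Body Problem}

We now return to \(\Sph^2\), where \(w_j=\langle q_j,e\rangle\). A RE with angular velocity \(\sqrt\kappa\,e\) satisfies
\begin{equation}\label{RE_eqn}
\sum_{j\ne i}m_js_{ij}^{-3}q_j-\kappa w_ie\;\parallel\; q_i\qquad\text{for all }i.
\end{equation}
Its angular momentum has magnitude \(L=\sqrt\kappa\,I\) \cite[Theorem~1]{arathoon}. If we fix \(L\) in place of \(\kappa\), then Eq.~\eqref{RE_eqn} with \(\kappa=L^2/I^2\) says that the configuration is a critical point of \(U-L^2/(2I)\).

We treat these as algebraic equations over \(\CC\). If a function takes infinitely many values on the solution set, then it is non-constant on some irreducible curve of solutions. It then has a zero and a pole on the smooth projective model of the curve, whose points we call \emph{\textbf{places}}. All limits and estimates below are taken at a place, and \(f\asymp g\) means that \(f=O(g)\) and \(g=O(f)\).

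\begin{lem}\label{zero_lemma}
On a curve of solutions with fixed \(L\ne0\), either \(\kappa\) is constant, or there is a place where \(I\to0\) and \(s_{ij}=O(I)\) for some pair.
\end{lem}

\begin{proof}
If \(\kappa=L^2/I^2\) is not constant then \(I\) has a zero. The function \(U-L^2/(2I)\) is constant along a curve of its critical points, so at this zero \(U\asymp1/I\). Now use \(\cot^2\theta_{ij}=s_{ij}^{-2}-1\).
\end{proof}

\subsection{Coplanar Configurations}

Suppose the bodies lie on a great circle. The component of Eq.~\eqref{RE_eqn} normal to its plane shows that either \(\kappa=0\), or the circle is the equator, or the circle passes through \(e\).

In the first two cases the configuration is a critical point of \(U\). For three bodies this forces the three numbers \(m_im_j/s_{ij}^2\) to be equal. If \(\vartheta_j\) is the angle of \(q_j\) along the circle, then the points \(u_j=e^{2\ii\vartheta_j}\) form a triangle with sides \(2s_{ij}\) inscribed in the unit circle. The ratios of its sides are fixed by the masses, so there are finitely many such configurations.

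In the third case we measure \(\vartheta_j\) from \(e\), and let \(\epsilon_{ij}=-\epsilon_{ji}\) be the sign of \(\sin(\vartheta_i-\vartheta_j)\). For any number of bodies Eq.~\eqref{RE_eqn} becomes
\begin{equation}\label{meridian}
\frac{\kappa m_i}{4\ii}\left(u_i-\frac1{u_i}\right)=\sum_{j\ne i}\frac{\epsilon_{ij}m_im_j}{s_{ij}^2},\qquad s_{ij}^2=-\frac{(u_i-u_j)^2}{4u_iu_j}.
\end{equation}
We fix the signs and allow the \(u_j\) to be any distinct non-zero complex numbers.

\begin{proof}[Proof of Theorem~\ref{finite_thm} for RE on a meridian]
Fix \(\kappa\ne0\) and let \(n\) be arbitrary. On a curve of solutions some coordinate, say \(u_1\), has a pole. Add up Eq.~\eqref{meridian} over those \(i\) for which \(u_i/u_1\to1\). On the right the terms internal to this set cancel, and the others are bounded. The left hand side has a pole, because the masses are positive. So there is no such curve, and the solutions are finite in number.

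Now fix \(L\ne0\) and let \(n=3\). By what we have just shown, it is enough to exclude the place described in Lemma~\ref{zero_lemma}. The sum of all the equations gives \(\sum m_j\sin2\vartheta_j=0\). The \(2\times2\) matrix \(\sum m_jq_jq_j^T\) is therefore diagonal, and its determinant is
\begin{equation}\label{det}
I(M-I)=\sum_{i<j}m_im_js_{ij}^2 .
\end{equation}
Let \(s_{12}\) vanish to the highest order, so that \(s_{12}=O(I)\) and \(u_2/u_1\to1\). If \(u_3/u_1\) did not tend to 1, the right hand side of Eq.~\eqref{det} would be asymptotic to \(m_3(m_1+m_2)s_{13}^2\), which does not tend to zero. Hence \(u_3/u_1\to1\). Since \(4I=\sum m_j(2-u_j-1/u_j)\) tends to zero, every \(u_j\) tends to 1.

If \(s_{13}=O(s_{12})\) then also \(s_{23}=O(s_{12})\), and Eq.~\eqref{det} gives \(I=O(I^2)\), which is false. So \(s_{12}=o(s_{13})\). The right hand side of Eq.~\eqref{meridian} for \(i=1\) then has order at least \(|I|^{-2}\asymp|\kappa|\), whereas the left hand side is \(o(\kappa)\).
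\end{proof}

\subsection{General Position Configurations}

Let \(q_1,q_2,q_3\) be a basis of \(\CC^3\) with \(\langle q_j,q_j\rangle=1\), where the product is bilinear. We regard the \(s_{ij}\) as non-zero unknowns subject to \(s_{ij}^2=1-c_{ij}^2\). Write \(e=\sum e_jq_j\). Then Eq.~\eqref{RE_eqn} reads \(m_js_{ij}^{-3}=\kappa w_ie_j\) for \(i\ne j\). In particular \(\kappa\), the \(w_j\) and the \(e_j\) are all non-zero.

The symmetry of \(s_{ij}\) implies that \(m_jw_j=\mu e_j\) for a common \(\mu\ne0\). In other words \(\mu e=\sum m_jw_jq_j\), and pairing with \(e\) gives \(\mu=M-I\). Put \(y_j=\sqrt{\kappa/\mu}\,w_j\), passing to a double cover of the curve if necessary. Pairing with \(q_i\) supplies the last of the following equations:
\begin{gather}
s_{ij}^{-3}=y_iy_j,\qquad \sum_j m_jy_j^2=\kappa,\label{y_eqn}\\
(\mu-m_i)y_i=\sum_{j\ne i}m_jc_{ij}y_j.\label{rows}
\end{gather}
These are a form of the shape equations of \cite{fuji}. We shall use repeatedly that \(c_{ij}=O(1+|y_iy_j|^{-1/3})\), and that \(c_{ij}\asymp|y_iy_j|^{-1/3}\) when \(y_iy_j\to0\).

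\begin{lem}\label{pole_lemma}
Suppose that at some place \(|y|\to\infty\) and \(\kappa=o(|y|^2)\). Then each of \(y_1,y_2,y_3\) has a pole, and \(I\) does not tend to zero.
\end{lem}

\begin{proof}
Label the bodies in order of decreasing size of \(y_j\), and let \(v\) be the limit of \(y/y_1\). Then \(v_1=1\) and \(\sum m_jv_j^2=0\). Hence \(v_2\ne0\) and \(c_{12}\to\pm1\). Eq.~\eqref{rows} for \(i=1\) shows that \(\mu\) has a finite limit \(\mu_0\).

If \(v_3=0\) then \(c_{13}y_3\) and \(c_{23}y_3\) are \(o(y_1)\). In the limit \(\mu_0-m_1=\pm m_2v_2\) and \((\mu_0-m_2)v_2=\pm m_1\), with the same sign. So \(\mu_0\) is \(0\) or \(m_1+m_2\), and \(v_2\) is real. This contradicts \(m_1+m_2v_2^2=0\).

Thus \(v_3\ne0\) and every \(c_{ij}\) tends to \(\pm1\). Let \(A\) be the limit of the matrix \((c_{ij}m_j)\), where \(c_{ii}=1\). It is real and self-adjoint for the mass inner product, and \(Av=\mu_0v\). As \(v\) is not a multiple of a real vector, the eigenvalue \(\mu_0\) is repeated. Therefore \(2\mu_0^2\le\Tr A^2=M^2\), and so \(\mu_0\ne M\).
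\end{proof}

\begin{lem}\label{mass_lemma}
Suppose \(\kappa>0\) is constant on the curve and that \(y_3\) has a zero. Then \(m_1\ne m_2\) and \(\kappa^2=\Lambda(m_1,m_2)\), where
\[
\Lambda(m_1,m_2)=\frac{(m_1^2+m_2^2)^2}{m_1m_2}\left(1-\frac{m_1m_2}{(m_1+m_2)^2}\right)^{-3}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{pole_lemma} the vector \(y\) is bounded at this zero. By Eq.~\eqref{y_eqn} we may suppose that \(y_1\) has a non-zero limit, and then Eq.~\eqref{rows} for \(i=1\) shows that \(\mu\) is bounded. If \(y_2\to0\), the term \(m_1c_{12}y_1\asymp|y_2|^{-1/3}\) would dominate both other terms of the equation for \(i=2\). So \(y_2\) also has a non-zero limit.

We now have \(c_{13}\asymp c_{23}\asymp|y_3|^{-1/3}\), and the equation for \(i=3\) gives
\begin{equation}\label{ratio}
\frac{m_1c_{13}y_1}{m_2c_{23}y_2}=-1+O(|y_3|^{4/3}).
\end{equation}
Since \(c_{j3}^6=-(y_jy_3)^{-2}(1-s_{j3}^{-2})^3\), the sixth power of this is
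\begin{equation}\label{sixth}
\frac{m_1^6y_1^4}{m_2^6y_2^4}\left(\frac{1-s_{13}^{-2}}{1-s_{23}^{-2}}\right)^3=1+O(|y_3|^{4/3}).
\end{equation}
It follows that \(m_1y_1^2\to m_2^2\tau\) and \(m_2y_2^2\to\epsilon m_1^2\tau\) for some \(\tau\) and some sign \(\epsilon\). Then \(\kappa=(m_2^2+\epsilon m_1^2)\tau\), so \(\tau\) is real. Eliminating \(\mu\) from the equations for \(i=1,2\) gives
\begin{equation}\label{eliminate}
c_{12}(m_1y_1^2-m_2y_2^2)=(m_1-m_2)y_1y_2+m_3y_3(c_{13}y_2-c_{23}y_1).
\end{equation}

Suppose \(m_1=m_2\). Then \(\epsilon=1\), so \(y_1^2/y_2^2\to1\), and Eq.~\eqref{ratio} gives \(s_{13}^2/s_{23}^2\to1\). Hence \(s_{13}^{-2}-s_{23}^{-2}=o(|y_3|^{2/3})\). By Eq.~\eqref{sixth} the left hand side of Eq.~\eqref{eliminate} is \(o(|y_3|^{2/3})\). By Eq.~\eqref{ratio} the right hand side is asymptotic to \(2m_3y_3c_{13}y_2\asymp|y_3|^{2/3}\). This is a contradiction.

So \(m_1\ne m_2\). In the limit \((y_1y_2)^2=\epsilon m_1m_2\tau^2\), and Eqs.~\eqref{eliminate} and \eqref{y_eqn} become
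\[
c_{12}^2=\frac{\epsilon m_1m_2(m_1-m_2)^2}{(m_2^2-\epsilon m_1^2)^2},\qquad \epsilon m_1m_2\tau^2(1-c_{12}^2)^3=1 .
\]
For \(\epsilon=-1\) the left hand side of the second equation is negative. So \(\epsilon=1\), and eliminating \(\tau\) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite_thm} for RE in general position]
Take a curve of solutions with fixed \(\kappa>0\) or fixed \(L>0\). At a place as in Lemma~\ref{zero_lemma} some \(y_iy_j\) would have order at least \(|I|^{-3}\), while \(\kappa\asymp I^{-2}\). Lemma~\ref{pole_lemma} rules this out, so in both cases \(\kappa\) is constant on the curve. In the second case this constant is positive provided the curve contains a real RE. We need only consider such curves, since infinitely many real shapes would give an irreducible component of the solution set containing two of them, and an irreducible curve through both.

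Suppose \(y\) is not constant. It then has a pole, so by Lemma~\ref{pole_lemma} none of the \(y_j\) is constant, and each has a zero. By Lemma~\ref{mass_lemma} the masses are distinct, say \(m_1<m_2<m_3\), and \(\Lambda(m_1,m_2)=\Lambda(m_1,m_3)\). However, for \(x\ge1\),
\[
x\frac{d}{dx}\log\Lambda(m_1,xm_1)=\frac{4x^2}{1+x^2}-1-\frac{3x}{1+x+x^2}\cdot\frac{x-1}{x+1}>0,
\]
because the first term is at least 2 and the last is less than 1.

Hence \(y\) is constant, and so are the \(c_{ij}\). There are therefore finitely many shapes. A shape determines \(y\) up to sign by Eq.~\eqref{y_eqn}, and so it determines the axis.
\end{proof}

\subsection{A Continuum on the 5-Sphere}

Positivity of the masses is not enough to guarantee finiteness on spheres of every dimension.

\begin{propn}
Eight equal masses on \(\Sph^5\) admit a continuum of non-congruent equilibria.
\end{propn}

\begin{proof}
For \(k=0,1,2,3\) and \(0\le t\le\pi/2\), consider the unit vectors in \(\CC^3\)
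\[
q_k=\tfrac1{\sqrt3}\left(\sqrt2\,\ii^k,\;0,\;(-1)^k\right),\qquad q_k'=\tfrac1{\sqrt3}\left(0,\;\sqrt2\,\ii^k,\;(-1)^ke^{\ii t}\right).
\]
Each quadruple is a regular tetrahedron with sum zero, and is in equilibrium on its own. Since \(\langle q_k,q_l'\rangle=\pm\frac13\cos t\), the sixteen angles between the two tetrahedra all have the same sine. The force exerted by either tetrahedron on a vertex of the other is therefore proportional to the tangential part of the sum of its vertices, and vanishes. The angles vary with \(t\).
\end{proof}

\section{Nonlinear Stability}

The slow modes of Theorem~\ref{gyro_thm} carry negative energy, so the energy-momentum method does not apply. We shall build a Lyapunov function from the energy and a second integral which is conserved to arbitrarily high order. The use of such integrals goes back to Moser \cite{moser}. The difficulty is that for special masses the frequencies may be in resonance for every spin. We show that resonances of this kind are harmless.

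Fix an isolated polar minimiser. The torus \(\Tor\) acts freely near it, and the reduced space has dimension \(6n-4\). Let \(\Ham\) be the reduced Hamiltonian, normalised to vanish at the RE.

\subsection{The Resonances}

The linearised reduced system is obtained from Eq.~\eqref{linear} by fixing the linearised momentum and dividing out the directions along the \(\Tor\)-orbit. This removes four zero eigenvalues. It does not affect the generalised eigenspaces of the non-zero eigenvalues, or the energy on them. For large spin the tangent space to the reduced space is therefore the sum of a fast subspace of dimension \(4n-2\) and a slow subspace of dimension \(2n-2\).

The energy is positive definite on the fast subspace. On the part of the slow subspace with non-zero eigenvalues it is semi-definite and non-degenerate, hence negative definite. So there are linear symplectic coordinates \(x=(v,x')\), where \(v=(v_1,\dots,v_d)\) is complex and \(x'\) belongs to the generalised kernel, in which the quadratic part of \(\Ham\) is
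\[
\frac12\sum_j\Omega_j|v_j|^2+(\text{a quadratic form in }x').
\]
By Theorem~\ref{gyro_thm} the fast modes have \(\Omega_j\ge\sigma_1\), where \(\sigma_1\) does not depend on \(\beta\). The slow modes have \(\Omega_j<0\) and \(\Omega_j=O(1/\beta)\). The eigenvalues are algebraic functions of \(\beta\). Hence, on some half-line \(\beta>\beta_0\), the number \(d\) is constant and we may take \(\Omega(\beta)\) to be real-analytic.

\begin{lem}\label{resonance_lemma}
For all but countably many \(\beta>\beta_0\) there is a vector \(\nu\in\R^d\) with positive entries such that \(\langle l,\nu\rangle=0\) for every \(l\in\mathbf{Z}^d\) with \(\langle l,\Omega(\beta)\rangle=0\).
\end{lem}

\begin{proof}
Each analytic function \(\langle l,\Omega\rangle\) either vanishes identically or has countably many zeros. So outside a countable set, every resonance at \(\beta\) holds for all spins. It then holds for
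\[
\nu=C\,\Omega(\beta')-\Omega(\beta),
\]
whatever the choice of \(C\) and \(\beta'>\beta_0\). Choose \(C\) so that \(C\sigma_1>\max_j\Omega_j(\beta)\). The fast entries of \(\nu\) are then positive. As \(\beta'\to\infty\) the slow entries tend to \(-\Omega_j(\beta)>0\).
\end{proof}

\subsection{Stability to All Orders}

\begin{lem}\label{leaf_lemma}
There are a \(k\ge2\), a \(c>0\), and a submanifold \(\mathcal{N}\) of dimension \(2n-2\) through the relative equilibrium, on which \(\Ham\le-c|x|^k\).
\end{lem}

\begin{proof}
Take the nearby configurations on \(\Sph^2\) with the same inertia \(I\) as the minimiser, and give each the velocity \(\xi q\). These states all have the same \(\Tor\)-momentum \((\alpha I,\beta(M-I))\) and the same kinetic energy. Since \(dI\ne0\), they form a submanifold \(\mathcal{N}\) of the reduced space of dimension \(2n-2\). On it \(\Ham\) differs from \(-U\) by a constant, and so has a strict local maximum at the RE. As \(\Ham\) is analytic, the estimate follows from \L ojasiewicz's inequality.
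\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}, part 3]
Take \(\beta\) and \(\nu\) as in Lemma~\ref{resonance_lemma}, and an integer \(R\ge k\). We use the normal form theorem \cite[Ch.~10]{mho}. It provides a symplectic change of coordinates, tangent to the identity, after which the Taylor polynomial of \(\Ham\) of degree \(R\) Poisson commutes with the semisimple part \(\frac12\sum\Omega_j|v_j|^2\) of the quadratic Hamiltonian. A term \(v^l\bar v^{l'}f(x')\) then occurs in this polynomial only if \(\langle l-l',\Omega\rangle=0\).

This has two consequences. First, the function \(J=\frac12\sum\nu_j|v_j|^2\) commutes with the polynomial, and so \(\dot J=O(|x|^{R+1})\). Second, there are no terms linear in \(v\), and so for some polynomial \(Z\)
\begin{equation}\label{normal_form}
\Ham=\frac12\sum_j\Omega_j|v_j|^2+Z(x')+O(|v|^2|x|)+O(|x|^{R+1}).
\end{equation}

The quadratic part of \(\Ham\) is non-positive on the tangent space to \(\mathcal{N}\) and positive definite on the fast subspace. These have complementary dimensions, so \(\mathcal{N}\) is locally a graph over the slow subspace. For each small \(x'\), take the point of \(\mathcal{N}\) with this coordinate \(x'\) at which the slow \(v_j\) vanish. Its norm is comparable to \(|x'|\), and the sum in Eq.~\eqref{normal_form} involves only positive \(\Omega_j\). Lemma~\ref{leaf_lemma} therefore gives \(Z(x')\le-c'|x'|^k\) for some \(c'>0\).

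Choose \(C_0\) so that \(C_0\nu_j>\Omega_j\) for all \(j\), and put \(F=C_0J-\Ham\). Near the origin we now have
\[
c''|x|^k\le F\le C_1|x|^2,\qquad|\dot F|\le C_1|x|^{R+1},
\]
for some positive constants \(c''\) and \(C_1\). Let \(|x(0)|=\delta\) be small. As long as \(F\le2C_1\delta^2\) we have \(|x|=O(\delta^{2/k})\), and hence \(\dot F=O(\delta^{2(R+1)/k})\). If \(R\) is chosen so that \(2(R+1)/k>K+2\), then \(F\) changes by \(o(\delta^2)\) during the time \(\delta^{-K}\). This proves the theorem with \(\gamma=2/k\).
\end{proof}

\begin{rmk}\label{nondegenerate}
If the minimiser is non-degenerate modulo rotations then \(k=2\) and \(\gamma=1\). The quadratic part of \(F\) is then a definite integral of the linearised reduced system, so the RE is linearly stable.
\end{rmk}

For a few bodies we can dispense with all hypotheses on the minimiser.

\begin{cor}
For \(n=2,3,4\) and any positive masses, the \(n\)-body problem on \(\Sph^3\) has relative equilibria which are linearly stable and stable to all orders.
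\end{cor}

\begin{proof}
Put \(z_j=\kappa^{-1/3}X_j\). As \(\kappa\to\infty\) the function \(\kappa^{-1/3}(U+\kappa I/2)\) converges smoothly, on compact sets without collisions, to
\[
\sum_{i<j}\frac{m_im_j}{|X_i-X_j|}+\frac12\sum_jm_j|X_j|^2 .
\]
By the implicit function theorem, a local minimum of the limit which is non-degenerate modulo rotations continues to a non-degenerate polar minimiser (compare \cite{bengochea}). Such a minimum is given by any planar central configuration which is a non-degenerate local minimum on shape space. For all positive masses this is true of the 2-body configuration, of Lagrange's triangle, and of the convex 4-body central configurations \cite[Theorem~A]{tomar4}. Now apply Theorem~\ref{main_thm} and Remark~\ref{nondegenerate}.
\end{proof}

\end{document}
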